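\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\newcommand{\defin}[1]{\textbf{#1}}
\newcommand{\cost}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\RR}{\mathscr R}
\newcommand{\SR}{\mathscr S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sub}{Sub}

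\title{A short construction of dense totipotent free subgroups in full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carderi, Gaboriau and Le Maître proved that the full group of an ergodic probability measure-preserving equivalence relation of cost $<r$ contains a dense copy of the free group $\FF_r$ whose action is totipotent. We give a simpler proof. One commutator computation with an explicit involution replaces their evanescent pairs, and the fixed points supplied by totipotency replace the rest of their density argument. No earlier result on the number of topological generators of full groups is used.
\end{abstract}

\noindent\textbf{keywords:} Full groups, free groups, IRS, perfect kernel, cost, odometer.

\tableofcontents

\section{Introduction}

The subgroups of a countable group $\Gamma$ form a compact subset $\Sub(\Gamma)$ of $\{0,1\}^\Gamma$, on which $\Gamma$ acts by conjugation. Among the closed subsets of $\Sub(\Gamma)$ without isolated points there is a largest one, the \defin{perfect kernel}. When $\Gamma$ acts on $(X,\mu)$ in a probability measure-preserving (\defin{p.m.p.}) way, the law of the stabilizer of a $\mu$-random point is the invariant random subgroup (\defin{IRS}) of the action. Following \cite{CGLM}, an ergodic p.m.p.\ action is called \defin{totipotent} if its IRS has the perfect kernel as its support.

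Consider an ergodic p.m.p.\ equivalence relation $\RR$ of cost $<r$ on a standard atomless probability space. Bowen realized $\RR$ by an IRS of the free group $\FF_r$ \cite{Bow}. Le Maître showed that $r$ elements suffice to generate a dense subgroup of the full group $[\RR]$ \cite{LM14}, and later that this subgroup can be taken free \cite{LM18}. Carderi, Gaboriau and Le Maître then obtained the following strengthening, which is the subject of this note.

\begin{theoremintro}[\cite{CGLM}]
Let $r\geq 2$ be an integer. For every ergodic p.m.p.\ equivalence relation $\RR$ of cost $<r$, some homomorphism $\tau\colon\FF_r\to[\RR]$ has dense image and defines a totipotent action.
\end{theoremintro}

The only earlier proof we know of is the original one, and we keep its layout. An odometer and a cheap graphing of $\RR$ are placed on a large set $Y$, and countably many finite actions, obtained by completing Schreier balls, are placed on $X\setminus Y$. The finite actions give totipotency. The difficulty is to prove density in their presence, and we do this differently, in two stages.

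First, one needs words which approximate the full group of the odometer on $Y$ while acting almost trivially elsewhere. In \cite{CGLM} the finite actions are removed by taking high powers of the second generator, so all these powers have to remain topological generators together with the odometer. This leads to evanescent pairs, which are produced there from dyadic permutation groups, roots of periodic transformations and the Baire category theorem. We take high powers of the \emph{first} generator instead, inside a commutator. The commutator vanishes on every finite piece where that power does, and on $Y$ it can be computed by hand (Proposition~\ref{prop: commutator}).

Second, one has to pass from the full group of the odometer to $[\RR]$. In \cite[Sect.~3]{CGLM} this is done by building a piece of the odometer relation into each pre-cycle, propagating it along the pre-cycles, and then enlarging $Y$ to $X$. We observe that the passage is automatic once every generator fixes a set of positive measure (Proposition~\ref{prop: criterion}), which is always the case in a totipotent action.

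Several other ideas are borrowed. Storing a graphing in cycles of odd order, and letting one of them share a generator with an involution, comes from \cite{LM14}. Matui \cite{Mat} first proved that the ergodic hyperfinite full group is topologically generated by an ergodic transformation and a small involution. Marks' proof of this fact for an irrational rotation \cite{Mar} multiplies the involution by a conjugate so that most of it cancels. Our computation is a dyadic relative of his, carried out on a sequence of disjoint cylinders as in \cite[Sect.~4]{LM16}. None of these results is assumed below. The outside input consists of Theorems~\ref{thm: Dye}, \ref{thm: induction} and~\ref{thm: KT}, three general facts on which the original proof also relies.

\section{Perfect kernel and finite actions}

Fix $r\geq2$ and write $\FF_r=\langle a_1,\dots,a_r\rangle$. Let $W_k$ be the set of elements of word length at most $k$. The sets
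\[
V_k(\Lambda)=\{\Lambda'\in\Sub(\FF_r)\colon \Lambda'\cap W_k=\Lambda\cap W_k\},\qquad k\geq1,
\]
form a neighborhood basis of the subgroup $\Lambda$.

\begin{definition}
A \defin{marked action} $(\Omega,\xi)$ is a transitive action of $\FF_r$ on a finite set $\Omega$, together with a point $\xi\in\Omega$ fixed by $a_2,\dots,a_r$.
\end{definition}

The first lemma is a variant of Step~2 in \cite[Sect.~5]{CGLM}.

\begin{lemma}\label{lem: marked}
Let $\Lambda\leq\FF_r$ have infinite index and let $k\geq1$. There are a marked action $(\Omega,\xi)$ and a point $o\in\Omega$ such that $\Stab(o)\in V_k(\Lambda)$ and $\xi\notin W_ko$.
\end{lemma}

\begin{proof}
In the Schreier graph of $\FF_r/\Lambda$, take the ball of radius $k+1$ around $o=\Lambda$. As the graph is infinite, some vertex $\eta$ is at distance exactly $k+1$ from $o$. Each $a_i$ restricts to a partial bijection of the ball, which we extend to a permutation of the ball. Then subdivide the $a_1$-edge leaving $\eta$ by a new vertex $\xi$, fixed by $a_2,\dots,a_r$. The resulting graph is connected, so it defines a marked action. It still contains all the original edges between vertices at distance $\leq k$ from $o$. Hence each element of $W_k$ sends $o$ to the same point as it does in $\FF_r/\Lambda$.
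\end{proof}

\begin{lemma}\label{lem: totipotent}
Let $\nu$ be the IRS of an ergodic p.m.p.\ action of $\FF_r$ with infinite orbits. If $\nu(V_k(\Lambda))>0$ for every infinite index subgroup $\Lambda$ and every $k$, then the action is totipotent.
\end{lemma}

\begin{proof}
A finite index subgroup is isolated in $\Sub(\FF_r)$: it is determined by containing its finitely many generators and avoiding representatives of its other cosets. So the set $K$ of infinite index subgroups is closed and contains the perfect kernel. Since $\nu(K)=1$, the hypothesis says that $K$ is the support of $\nu$.

An isolated point of $K$ would be an atom of $\nu$. Its conjugacy class would be finite by invariance and conull by ergodicity, so $K$ would be finite. But $K$ contains all cyclic subgroups. Thus $K$ has no isolated point, and it is the perfect kernel.
\end{proof}

\section{Full groups, fixed points and cost}

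Throughout, $(X,\mu)$ is a standard atomless probability space, all sets and maps are Borel, and null sets are ignored. For a p.m.p.\ equivalence relation $\RR$, we write $[[\RR]]$ for the set of bijections between subsets of $X$ whose graph lies in $\RR$; they preserve $\mu$. Those from $X$ onto $X$ form the \defin{full group} $[\RR]$, with the metric $d_u(g,h)=\mu(\{x\colon gx\neq hx\})$. The \defin{support} $\supp g$ is the set of points moved by $g$, and $\RR_g$ is the orbit relation of $g$.

A \defin{graphing} is a countable family in $[[\RR]]$, and its cost is the total measure of the domains of its members. The \defin{cost} $\cost(\RR)$ is the infimum of this quantity over the graphings generating $\RR$. The restriction of $\RR$ to a set $B$ is denoted by $\RR_{\restriction B}$, and its cost is computed with $\mu$, without normalization.

Here are the results that we take for granted.

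\begin{theorem}[Dye]\label{thm: Dye}
Let $\RR$ be an ergodic p.m.p.\ equivalence relation.
\begin{enumerate}
\item[(i)] If $\mu(A)=\mu(B)$, some element of $[[\RR]]$ has domain $A$ and range $B$ \cite[Lem.~7.10]{KM}.
\item[(ii)] Some element of $[\RR]$ is conjugate to the \defin{odometer}, that is, to the map $x\mapsto x+1$ on the $2$-adic integers $\Z_2$ with their Haar measure \cite[Thm.~4 and~5]{Dye}.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Induction formula, \cite[Prop.~II.6]{Gab}}]\label{thm: induction}
If $\RR$ is an ergodic p.m.p.\ equivalence relation and $\mu(B)>0$, then $\cost(\RR_{\restriction B})=\cost(\RR)-1+\mu(B)$.
\end{theorem}

\begin{theorem}[{Kittrell--Tsankov, \cite[Thm.~4.7]{KT}}]\label{thm: KT}
If a p.m.p.\ equivalence relation $\SR$ is generated by countably many subequivalence relations $\SR_n$, then the groups $[\SR_n]$ generate a dense subgroup of $[\SR]$.
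\end{theorem}

In the rest of this section, $\RR$ is ergodic, $Y\subseteq X$ has positive measure, and $T\in[\RR]$ has support $Y$ and is ergodic on $Y$.

\subsection{From fixed points to density}

The next criterion rests on a classical observation: an automorphism of an ergodic equivalence relation which is inner on a non-null set is inner.

\begin{proposition}\label{prop: criterion}
Assume that $\mu(Y)>1/2$. Let $g_1,\dots,g_r\in[\RR]$ generate the relation $\RR$, each of them having a non-null set of fixed points, and let $\Gamma=\langle g_1,\dots,g_r\rangle$. If $\overline\Gamma\geq[\RR_T]$, then $\overline\Gamma=[\RR]$.
\end{proposition}

\begin{proof}
Let $\SR\subseteq\RR$ be the equivalence relation generated by the transformations $\gamma T\gamma^{-1}$, $\gamma\in\Gamma$. Since $[\RR_{\gamma T\gamma^{-1}}]=\gamma[\RR_T]\gamma^{-1}\leq\overline\Gamma$, Theorem~\ref{thm: KT} gives $[\SR]\leq\overline\Gamma$. It remains to see that $\SR=\RR$.

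We first check that $\SR$ is ergodic. Let $A$ be $\SR$-invariant. As $T$ is ergodic on $Y$, we may assume $A\supseteq Y$ after passing to the complement. For $\gamma\in\Gamma$, the set $A\cap\gamma Y$ is then non-null because $\mu(Y)>1/2$. As $\gamma T\gamma^{-1}$ is ergodic on $\gamma Y$, we get $A\supseteq\gamma Y$. Thus $A\supseteq\Gamma Y=X$.

By construction, $(x,y)\in\SR$ implies $(g_ix,g_iy)\in\SR$. Therefore the set $\{x\colon(x,g_ix)\in\SR\}$ is $\SR$-invariant. It contains the fixed points of $g_i$, so it is conull. Hence every $g_i$ belongs to $[\SR]$, and $\SR=\RR$.
\end{proof}

\subsection{From cost to pre-cycles}

We use the cutting and pasting argument of \cite[Sect.~3]{LM14}, only to generate an equivalence relation.

\begin{lemma}\label{lem: cost}
Let $p\geq3$ and let $A_1,\dots,A_{p-1}$ be disjoint subsets of $Y$, all of measure $\delta>0$, where $(r-1)(p-2)\delta>\cost(\RR)-1$. Then there are $\varphi_2,\dots,\varphi_r\in[[\RR]]$ with domain $A_1\cup\dots\cup A_{p-2}$, each sending $A_j$ onto $A_{j+1}$ for all $j\leq p-2$, which together with $T_{\restriction Y}$ generate $\RR_{\restriction Y}$.
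\end{lemma}

\begin{proof}
By Theorem~\ref{thm: induction}, for a small enough non-null set $B\subseteq Y$, the relation $\RR_{\restriction B}$ is generated by a graphing $\Phi$ of cost $<(r-1)(p-2)\delta$. Every $T$-orbit in $Y$ meets $B$, so $T_{\restriction Y}$ and $\Phi$ generate $\RR_{\restriction Y}$. Add restrictions of $\id_Y$ to $\Phi$ until its cost equals $(r-1)(p-2)\delta$. By cutting domains, split it into graphings $\Phi_{i,j}$ of cost $\delta$, for $2\leq i\leq r$ and $1\leq j\leq p-2$.

Write $\Phi_{i,j}=(\psi_l)_l$, and choose partitions $A_j=\bigsqcup_lP_l$ and $A_{j+1}=\bigsqcup_lQ_l$ with $\mu(P_l)=\mu(Q_l)=\mu(\dom\psi_l)$. Theorem~\ref{thm: Dye}(i), applied on $Y$, gives $\theta_l\colon P_l\to\dom\psi_l$ and $\theta'_l\colon\rng\psi_l\to Q_l$ in $[[\RR_T]]$. Define $\varphi_i$ on $P_l$ to be $\theta'_l\psi_l\theta_l$. The relation generated by $T$ and $\varphi_i$ then contains the graph of every $\psi_l$.
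\end{proof}

\section{The odometer and one involution}\label{sect: odometer}

In this section, a non-null set $Y\subseteq X$ is identified with $\Z_2$ so that $\mu$ restricts to $\mu(Y)$ times the Haar measure, and $T\in[\RR]$ is the map $x\mapsto x+1$ on $Y$ and the identity elsewhere.

For $D\subseteq2\Z_2$, let $\sigma_D\in[\RR_T]$ exchange $x$ and $x+1$ for each $x\in D$ and fix all other points. For $D,D'\subseteq 2\Z_2$ and every even integer $t$, we have
\begin{equation}\label{eq: rules}
\sigma_D\sigma_{D'}=\sigma_{D\sd D'},\qquad
T^t\sigma_DT^{-t}=\sigma_{D+t},\qquad
d_u(\sigma_D,\sigma_{D'})=2\mu(D\sd D').
\end{equation}
Let $v$ be the $2$-adic valuation. Given an integer $N\geq1$, put
\[
E=\bigl\{x\in\Z_2\colon v(x)\in\{N,2N,4N,8N,\dots\}\bigr\}.
\]
Since $E\subseteq2^N\Z_2$, the support of $\sigma_E$ has measure at most $2^{1-N}$.

\begin{proposition}\label{prop: commutator}
Let $g,h\in[\RR]$ preserve each piece of a partition $X=Y\sqcup C_1\sqcup C_2\sqcup\cdots$. Suppose that $g=T$ and $h=\sigma_E$ on $Y$, and that $g$ has finite order on each $C_j$. Then $\overline{\langle g,h\rangle}\geq[\RR_T]$.
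\end{proposition}

\begin{proof}
Fix a clopen set $D\subseteq2\Z_2$ and $k\geq1$. Choose $M\geq1$ such that $g^M$ is the identity on $C_1\cup\dots\cup C_k$. Let $n\in\{N,2N,4N,\dots\}$ be large enough that $n\geq v(M)$ and that
\[
D=\bigsqcup_{t\in I}(2^n\Z_2+t)
\]
for a set $I$ of at most $2^{n-1}$ even integers. Then $m=2^{n-v(M)}M$ is a multiple of $M$ of valuation $n$. So the commutator
\[
w=h^{-1}g^mhg^{-m}
\]
is the identity on $C_1\cup\dots\cup C_k$, and by \eqref{eq: rules} it agrees on $Y$ with $\sigma_F$, where $F=E\sd(E+m)$.

To compute $F$, split $E$ into three parts according to the valuation.
\begin{itemize}
\item The part where $v<n$ is invariant under translation by $m$, so it cancels.
\item The part where $v=n$ is $2^n\Z_2\setminus2^{n+1}\Z_2$. Its translate by $m$ is $2^{n+1}\Z_2$, so together they contribute $2^n\Z_2$.
\item The part where $v>n$ lies in $2^{2n}\Z_2$, so it has measure at most $4^{-n}$.
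\end{itemize}
Hence $\mu(F\sd2^n\Z_2)\leq2\cdot4^{-n}$.

The product $\prod_{t\in I}g^twg^{-t}$, taken in any order, is still the identity on $C_1\cup\dots\cup C_k$. On $Y$ it agrees with $\sigma_{D'}$, where $D'$ is the symmetric difference of the sets $F+t$, $t\in I$. As $\mu(D\sd D')\leq|I|\cdot2\cdot4^{-n}\leq2^{-n}$, we obtain
\[
d_u\Bigl(\prod_{t\in I}g^twg^{-t},\ \sigma_D\Bigr)\leq2^{1-n}+\sum_{j>k}\mu(C_j).
\]
Letting $n$ and then $k$ tend to infinity shows that $\sigma_D\in\overline{\langle g,h\rangle}$. Borel sets are approximated in measure by clopen sets, so by \eqref{eq: rules} this holds for every Borel set $D\subseteq2\Z_2$.

The elements $\sigma_D$ make up the full group of the relation whose non-trivial classes are the pairs $\{x,x+1\}$, $x\in2\Z_2$. Their conjugates by $g$ make up the full group for the pairs $\{x+1,x+2\}$. These two relations generate $\RR_T$, and Theorem~\ref{thm: KT} applies.
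\end{proof}

\section{Proof of the main theorem}

Let $\RR$ be ergodic of cost $<r$. Choose $c\in(0,1)$ with $(r-1)c>\cost(\RR)-1$, and put $\varepsilon=(1-c)/5$.

\begin{step}[placing the odometer]
Write $X=Y\sqcup C$ with $\mu(C)=\varepsilon$, so that $\mu(Y)>1/2$. Theorem~\ref{thm: Dye}(ii), applied to the ergodic relation $\RR_{\restriction Y}$, provides an identification $Y=\Z_2$ and an element $T\in[\RR]$ as in Section~\ref{sect: odometer}. Take $N$ so large that $\mu(\supp\sigma_E)\leq\varepsilon$. Then
\[
\mu(Y\setminus\supp\sigma_E)\geq1-2\varepsilon=c+3\varepsilon.
\]
\end{step}

\begin{step}[placing the finite actions]
List the marked actions up to isomorphism as $(\Omega_n,\xi_n)_{n\geq1}$, and partition $C$ into non-null sets $C_n$. Cut $C_n$ into $|\Omega_n|$ pieces of equal measure, and use Theorem~\ref{thm: Dye}(i) to identify them all with one of them, $B_n$. In this way $C_n=\Omega_n\times B_n$, and each set $\Omega_n\times\{b\}$ lies in an $\RR$-class. Define $\rho\colon\FF_r\to[\RR]$ by
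\[
\rho(\gamma)(\omega,b)=(\gamma\omega,b)\ \text{ on }C_n,\qquad\rho(\gamma)=\id\ \text{ on }Y.
\]
Let $A_0=\bigsqcup_n\{\xi_n\}\times B_n$ and $\delta=\mu(A_0)\in(0,\varepsilon]$. Every $\rho$-orbit in $C$ meets $A_0$, and $\rho(a_2),\dots,\rho(a_r)$ are supported in $C\setminus A_0$.
\end{step}

\begin{step}[the generators]
Let $p\geq3$ be the least odd integer with $(p-2)\delta\geq c$. Then $(p-1)\delta<c+3\delta\leq c+3\varepsilon$, so $Y\setminus\supp\sigma_E$ contains disjoint sets $A_1,\dots,A_{p-1}$ of measure $\delta$. Let $\varphi_2,\dots,\varphi_r$ be given by Lemma~\ref{lem: cost}, and pick $\theta\colon A_0\to A_1$ in $[[\RR]]$. For $2\leq i\leq r$, let $u_i\in[\RR]$ follow the arrows
\[
A_0\xrightarrow{\ \theta\ }A_1\xrightarrow{\ \varphi_i\ }\cdots\xrightarrow{\ \varphi_i\ }A_{p-1}\xrightarrow{\ (\varphi_i^{p-2}\theta)^{-1}\ }A_0
\]
and fix all other points, so that $u_i^p=\id$. Define $\tau\colon\FF_r\to[\RR]$ by $\tau(a_i)=g_i$, where
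\[
g_1=T\rho(a_1),\qquad g_2=\sigma_E\,u_2\,\rho(a_2),\qquad g_i=u_i\,\rho(a_i)\quad(3\leq i\leq r).
\]
In each of these products, the factors have disjoint supports.

In particular, the orbit relation of $\tau$ contains the graphs of $T$, of the $u_i$ and of the $\rho(a_i)$. By Lemma~\ref{lem: cost} it contains $\RR_{\restriction Y}$. Moreover each of its classes meets $Y$, since $\rho$ connects every point of $C$ to $A_0$ and $u_2(A_0)\subseteq Y$. Hence \emph{$g_1,\dots,g_r$ generate $\RR$}, and the action is ergodic with infinite orbits.
\end{step}

\begin{step}[totipotency]\label{step: totipotency}
Let $\Lambda\leq\FF_r$ have infinite index and let $k\geq1$. Lemma~\ref{lem: marked} gives $n$ and $o\in\Omega_n$ with $\Stab(o)\in V_k(\Lambda)$ and $\xi_n\notin W_ko$. Since $g_i^{\pm1}=\rho(a_i)^{\pm1}$ on $C\setminus A_0$ for all $i$, induction on the length of $\gamma$ yields
\[
\tau(\gamma)(o,b)=(\gamma o,b)\qquad\text{for all }\gamma\in W_k,\ b\in B_n.
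\]
So every point of the non-null set $\{o\}\times B_n$ has its stabilizer in $V_k(\Lambda)$. By Lemma~\ref{lem: totipotent}, the action is totipotent.
\end{step}

\begin{step}[density]
As $p$ is odd, we have $g_2^p=\sigma_E\,\rho(a_2)^p$. Proposition~\ref{prop: commutator} therefore applies to $g=g_1$ and $h=g_2^p$, and gives $\overline{\tau(\FF_r)}\geq[\RR_T]$. Step~\ref{step: totipotency} with $\Lambda=\langle a_i\rangle$ and $k=1$ shows that each $g_i$ has a non-null set of fixed points. By Proposition~\ref{prop: criterion}, we conclude that $\overline{\tau(\FF_r)}=[\RR]$.\qed
\end{step}

\begin{remark}
The homomorphism $\tau$ is injective, by Step~\ref{step: totipotency} with $\Lambda=\{1\}$. One also gets continuum many IRS's for a given $\RR$, by the argument that closes \cite{CGLM}. Indeed, the stabilizer of $x$ meets $\langle a_1\rangle$ non-trivially exactly when $x\in C$, so the IRS determines $\varepsilon$, and every small enough $\varepsilon>0$ can be used.
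\end{remark}

\end{document}
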